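# Deep-inelastic scattering with collider neutrinos without a flux model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Projections for parton distribution functions (PDFs) from LHC neutrinos take the flux as known, while flux determinations take the cross section as known. It is shown that neither input is needed, apart from two constants. Under stated regularity conditions, the lepton energy, lepton angle and hadronic energy of charged-current events determine the flux, the three structure functions and both energy response functions. Only a normalization per beam and a common energy scale remain free. The result holds to all orders in QCD and for any target. Furthermore, event weights are constructed inside the detector acceptance that measure the shape of the structure functions. At first order, they are insensitive to every change of the flux and to a finite set of calibration parameters of arbitrarily high order. These systematics therefore set no floor on the shape uncertainties. In the scaling limit, the hadronic energy scale follows in closed form, with a statistical error of about 1% for a sample of the size expected at FASERν2.

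## 1. Introduction

Neutrinos from LHC collisions have been observed by FASER [1] and SND@LHC [2], and the proposed Forward Physics Facility (FPF) [3] would record up to a million of their interactions. As summarized in Ref. [4], deep-inelastic scattering (DIS) in such a sample is projected to improve the valence and strange quark PDFs considerably. The underlying study [5] fixes the flux, although its predictions differ by up to 50%, and leaves a joint determination of flux and cross section to future work.

The flux analyses make the opposite assumption. Both the Fisher information study of Ref. [6] and the neural network fit of Ref. [7] require the cross section as input. The simultaneous fit by FASER [8] constrains the product of the two in each energy bin, and cross section uncertainties are regarded as limiting the flux measurements [9]. The detector response is a third unknown. It depends on the hadronic final state, on which current generators disagree [10].

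The closest earlier work uses the dependence of the cross section on the neutrino energy at fixed momentum transfer. This underlies the fixed-ν and overlapping-bin methods of the Fermilab experiments [11, 12], which obtain the flux shape using a simulated detector response. At the FPF, the low-ν method was found to work for $\nu_\mu$ but to be model dependent for $\bar\nu_\mu$, partly because of undetected hadronic energy [13]. Energy scales have been fitted in situ by MINERvA [14] and NOMAD [15], with models of the beam and the interaction as input. To my knowledge, it has not been shown that the flux, structure functions and response can all be left free.

The present work proves this and identifies the remaining freedom. Sec. 2 defines the event rate and its two exact degeneracies, and Sec. 3 shows that there are no others. Sec. 4 bounds the effect of flux and calibration uncertainties in a Hessian fit with acceptance cuts, while Sec. 5 gives an explicit calibration for FASERν2. Sec. 6 concludes. All results are analytic.

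## 2. Event rates with an unknown flux and detector response

Consider one beam, neutrinos or antineutrinos, selected by the lepton charge. The target is unpolarized and at rest, the lepton is massless, and the electroweak interaction is treated at lowest order. Let $\ell$ be the lepton energy, $h$ the energy transfer and $\theta$ the lepton angle, and define

$$E=\ell+h,\qquad \tau=4\sin^2(\theta/2),\qquad Q^2=E\ell\tau,\qquad z=(h,Q^2).$$

The decomposition into $W$ helicities [16] gives the event rate

$$dN=\Phi(E)\,\sigma(E,z)\,dE\,dz,\qquad \sigma=\omega_+^2w_++\omega_+\omega_-w_0+\omega_-^2w_-, \tag{1}$$

$$\omega_\pm=1-\frac{h\mp\sqrt{h^2+Q^2}}{2E}.$$

The physical region is $\omega_-\ge0$. The flux $\Phi$ includes the target size and the integrated luminosity $\mathcal L$. The functions $w_+,w_0,w_-$ depend only on $z$ and are non-negative. They are related to $F_2$, $F_L$ and $xF_3$ by a known invertible linear map. No QCD expansion is made, so scaling violations, higher twists, quark masses and nuclear effects are all included.

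With $w=w_++w_0+w_-$, Eq. (1) implies

$$\omega_-^2\,w\le\sigma\le\omega_+^2\,w,\qquad \Pi\equiv E^2\sigma=\sum_{k=0}^2\Pi_k(z)E^k. \tag{2}$$

The linear polynomials $E\omega_\pm$ have distinct roots, so their three products form a basis of the quadratics. Knowing the $\Pi_k$ is thus equivalent to knowing the structure functions.

The detector records

$$\hat\ell=\xi_\ell\,\ell,\qquad \hat h=\xi_h\,h,\qquad \tau ,$$

with event rate $d\hat N$. The positive random factors $\xi_\ell,\xi_h$ are independent of each other and of the kinematics. Their distributions, including scale, resolution and tails, are unknown. Their moments are denoted by $R_\ell(a)=\langle\xi_\ell^a\rangle$ and $R_h(b)=\langle\xi_h^b\rangle$. The angle is taken as exact, as the FASERν2 resolution is about 0.06 mrad [5]. Efficiencies are assumed known and backgrounds are neglected.

Two transformations leave $d\hat N$ unchanged:

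- **(N)** Multiply $\Phi$ by a constant and divide the structure functions by it.
- **(S)** Multiply $E,\ell,h,Q$ by $\lambda$ and divide $\xi_\ell,\xi_h$ by $\lambda$. This preserves $\tau$ and $\omega_\pm$, and hence the form of Eq. (1).

No analysis of these data alone can resolve either. They can be fixed by one externally measured structure function value per beam and by the momentum scale of the muon spectrometer.

## 3. Determining nuclear structure, flux and response together

The following regularity conditions are used in this section.

- **(A1)** $\Phi$ is integrable and vanishes below some $E_{\min}>0$. Its support has a finite upper end $E_{\max}$.
- **(A2)** $w=0$ for $Q^2>Ch$, for some constant $C$. As $h\to0$, $\int w\,dQ^2=c\,h^\alpha[1+o(1)]$, with $c>0$ and $\alpha>-1$.
- **(A3)** $\int\tau^n dN$, $R_\ell(a)$ and $R_h(b)$ are finite for $n,a,b$ near zero, and $R_h(-\alpha-1)$ is finite.

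The first part of (A2) is kinematic, with $C$ twice the target mass. The second idealizes the nuclear threshold as lying at zero energy transfer; the parton model has $\alpha=0$. None of the constants needs to be known.

**Theorem 1.** *Suppose two sets of flux, structure functions and response distributions satisfy (A1)–(A3) and give the same $d\hat N$. Then they agree up to (N) and (S), the structure functions being compared wherever the beam can reach.*

The starting point is that $\hat\ell\simeq\xi_\ell E$ and $\tau^{-1/2}\simeq E/Q$ at small $h$, where $Q$ is independent of $E$. These are two measurements of $E$ with independent errors. Kotlarski [17] showed that such a pair determines all three distributions, and the first step adapts his argument.

*Proof.* Let $\varphi(s)=\int\Phi E^s dE$, which is entire by (A1). Use (S) and (N) to set $\langle\ln\xi_\ell\rangle=0$ and $\varphi(0)=1$ in both sets. For $h<\delta$, (A1), (A2) and Eq. (2) give, uniformly,

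$$\sigma=w\,[1+O(\sqrt\delta)],\qquad \ell=E\,[1+O(\delta)]. \tag{3}$$

*Flux and lepton response.* For small $a\ge0$ and small $n\le0$, consider the observable

$$S_\epsilon(a,n)=\int_{\hat h<\epsilon}\hat\ell^{\,a}\tau^n d\hat N=R_\ell(a)\int \ell^a\tau^n\,P(\xi_h<\epsilon/h)\,dN .$$

By Eq. (3), the region $h<\delta$ contributes

$$R_\ell(a)\,\varphi(a-2n)\,U\,[1+O(\sqrt\delta)],\qquad U=\int_{h<\delta}w\,Q^{2n}P(\xi_h<\epsilon/h)\,dz ,$$

where $U$ does not depend on $a$. Choose $\xi_0$ with $P(\xi_h<\xi_0)>0$. Restricting the integral to $h<\epsilon/\xi_0$ and using $Q^{2n}\ge(C\delta)^n$ shows that $U\ge\text{const}\cdot\epsilon^{\alpha+1}$ for small $\epsilon$, with a positive constant.

The region $h>\delta$ contributes at most a constant times $P(\xi_h<\epsilon/\delta)$. This is $o(\epsilon^{\alpha+1})$, because

$$P(\xi_h<t)\le t^{\alpha+1}\big\langle\xi_h^{-\alpha-1}\,\mathbf 1_{\xi_h<t}\big\rangle$$

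and the last factor tends to zero by (A3). Taking $\epsilon\to0$ and then $\delta\to0$ gives

$$\lim_{\epsilon\to0}\frac{S_\epsilon(a,n)}{S_\epsilon(0,n)}=R_\ell(a)\,\frac{\varphi(a-2n)}{\varphi(-2n)}. \tag{4}$$

The logarithmic derivative of the right side with respect to $a$, at $a=0$, is $(\ln\varphi)'(-2n)$. The data therefore fix $\varphi$ on an interval, and Eq. (4) then fixes $R_\ell$ on an interval. By analyticity and Mellin inversion, $\Phi$ and the distribution of $\xi_\ell$ are the same in both sets.

*Hadronic response.* The characteristic function of $\ln\xi_\ell$ is analytic near the real axis, so its zeros are isolated. It can be divided out of the Fourier transform of the data in the logarithmic variables. This determines the joint distribution of $(\ell,\hat h,\tau)$.

Select $\ell>E_{\max}-\delta$, which forces $h<\delta$. For small $b\ge0$, Eq. (3) and (A2) give, as $\delta\to0$,

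$$\int_{\ell>E_{\max}-\delta}\hat h^{\,b}\,d\hat N=c\,R_h(b)\,J_\delta(b+\alpha)\,[1+o(1)], \tag{5}$$

$$J_\delta(s)=\int_0^\delta dh\,h^s\int_{E_{\max}-\delta+h}^{E_{\max}}\Phi\,dE>0 .$$

The function $J_\delta$ is common to both sets. Mark the second set with tildes. If $\tilde\alpha>\alpha$, then $J_\delta(\tilde\alpha)\le\delta^{\tilde\alpha-\alpha}J_\delta(\alpha)$, which contradicts Eq. (5) at $b=0$. The opposite inequality is excluded in the same way, so $\tilde\alpha=\alpha$. Eq. (5) now gives $\tilde c=c$ and $\tilde R_h=R_h$ on an interval. Hence the distributions of $\xi_h$ agree.

*Structure functions.* Dividing out the hadronic response as well yields $dN$. For almost every accessible $z$, the quadratic $\Pi(E,z)$ is then known on a set of energies of positive measure. This fixes its three coefficients. ∎

The theorem applies equally to neutrinos and antineutrinos. It determines the tail from undetected hadronic energy, subject to (A3), whereas the low-ν analysis [13] has to simulate it. The proof does use the edges of phase space, however, and says nothing about precision. Both points are addressed next.

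## 4. Flux and calibration uncertainties in PDF fits

Hessian profiling works to first order around a nominal model. For an unbinned Poisson sample with measured density $\hat{\mathcal N}$, the data contribute

$$\Delta\chi^2=\int_{\rm acceptance}\frac{(\delta\hat{\mathcal N})^2}{\hat{\mathcal N}} . \tag{6}$$

If a change of the PDFs could be compensated by the flux or the calibration, its uncertainty would be set by external priors at any luminosity. The aim is to exclude this.

The allowed variations are an arbitrary flux change $\delta\Phi=\phi(E)\Phi$, an arbitrary change $\delta\Pi$ of the three structure functions, and a change of calibration. The last is a small distortion of $\ln\ell$ and $\ln h$ before the nominal smearing. It changes the event sum of a function $t(\ell,h,\tau)$ by the event sum of $Kt$, where

$$K=\sum_{r=1}^m\big[p_r(\ell)D_\ell^r+q_r(h)D_h^r\big],\qquad D_\ell=\ell\partial_\ell,\quad D_h=h\partial_h . \tag{7}$$

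Here $r!\,p_r$ and $r!\,q_r$ are the cumulants of the distortion, taken to be polynomials of any degree. The terms with $r=1$ describe scale shifts and nonlinearities, those with $r=2$ energy-dependent changes of resolution, and so on. The operator $K$ ranges over any finite-dimensional space $\mathcal K$ of this form, whose coordinates are the calibration parameters. The freedom (S) is removed by requiring $p_1(\ell_0)=0$ at one reference energy.

For the nominal response, each $\ln\xi$ is taken to be a finite sum $\sum_jX_j/k_j$, after removal of any known offset. The $X_j$ are independent unit exponential variables and the $k_j$ may have either sign. This class allows asymmetric tails and approximates a log-normal response arbitrarily well.

The inverse moments $1/R(a)=\prod_j(1-a/k_j)$ are then polynomials. Integration by parts gives $\langle(f-f'/k)(u+X/k)\rangle=f(u)$ for any test function $f$, meaning a smooth function of compact support. For a test function $t$, the weight

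$$\psi=R_\ell(D_\ell)^{-1}R_h(D_h)^{-1}\,t \tag{8}$$

therefore vanishes outside the support of $t$ and satisfies $\langle\psi(\hat\ell,\hat h,\tau)\rangle=t(\ell,h,\tau)$ for all true kinematics. This accounts for migration across the cuts.

Choose a box $B=I\times\Omega$, with $I$ an open interval in $E$ and $\Omega$ an open rectangle in $z$. In place of (A1)–(A3), assume:

- **(B1)** $B$ lies in the physical region and its values of $(\ell,h,\tau)$ pass the cuts. On $B$, $\Phi$ and $\sigma$ are smooth and positive.
- **(B2)** $\Pi_0,\Pi_1,\Pi_2$ are linearly independent on $\Omega$.
- **(B3)** On $I$, $\Phi$ solves no nontrivial homogeneous linear differential equation of order at most $m$ with polynomial coefficients.

In the parton model, $h\Pi\propto f_q(x)E^2+f_{\bar q}(x)(E-h)^2$, so (B2) holds whenever antiquarks are present. Condition (B3) is a genericity condition on the flux. It excludes an exact power law, but holds for every $m$ for a log-normal peak. There, $E^r\Phi^{(r)}/\Phi$ is a polynomial of degree $r$ in $\ln E$, and $\ln E$ is not an algebraic function.

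**Theorem 2.** *Assume (B1)–(B3). Let $\Lambda$ be a calibration parameter, a ratio of two test-function averages of the flux on $I$, or a ratio of two such averages of structure functions on $\Omega$. Then there is a bounded event weight $\psi$, supported in $B$, such that*

$$\int\psi\,\delta\hat{\mathcal N}=\delta\Lambda \tag{9}$$

*for all variations $\phi$, $\delta\Pi$ and $K\in\mathcal K$. Consequently,*

$$\Delta\chi^2\ge\frac{(\delta\Lambda)^2}{V},\qquad V=\int\psi^2\hat{\mathcal N}\propto\frac1{\mathcal L}. \tag{10}$$

*The Hessian variance of $\Lambda$ is at most $V$, however many parameters describe the flux and the structure functions.*

Weights orthogonal to nuisance directions are a standard tool of semiparametric statistics [18]. What has to be proved is that they exist here.

*Proof.* Write $\Psi=\Phi/E^2$, so that $dN=\Psi\Pi\,dE\,dz$. Take $t=g/\Psi$ in Eq. (8), with $g$ a test function on $B$. Then

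$$\int\psi\,\delta\hat{\mathcal N}=\int_B g\,(\phi\Pi+\delta\Pi+G_K)\,dE\,dz,\qquad G_K=\Psi^{-1}K^\dagger(\Psi\Pi), \tag{11}$$

where the adjoint refers to $dE\,dz$. Let $\mathcal T$ be the set of functions $\phi\Pi+\delta\Pi$, and $\mathcal G$ the set of test functions orthogonal to $\mathcal T$. Thus $g\in\mathcal G$ means that $\int g\Pi\,dz=0$ for every $E$, and that $\int gE^kdE=0$ for every $z$ and $k=0,1,2$.

*Step 1: a smooth function $G$ orthogonal to $\mathcal G$ lies in $\mathcal T$.* By (B2) there are test functions $\beta_k(z)$ with $\int\beta_j\Pi_k\,dz=\delta_{jk}$. Write

$$G=\sum_kG_k(E)\Pi_k(z)+G_\perp,\qquad G_k=\int G\beta_k\,dz .$$

For any test functions $\gamma(E)$ and $\beta(z)$, the set $\mathcal G$ contains

$$g=\gamma'''\Big(\beta-\sum_k\beta_k\int\beta\Pi_k\,dz\Big).$$

For this choice $\int gG=\int\gamma'''\beta\,G_\perp$, so $G_\perp$ is quadratic in $E$. The set $\mathcal G$ also contains $\gamma''''(\beta_{k+1}-E\beta_k)$ for $k=0,1$. Hence $c_k=G_{k+1}-EG_k$ is a polynomial of degree at most three.

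Choose a quadratic $r_0(E)$ such that $r_1=Er_0+c_0$ and $r_2=Er_1+c_1$ are also quadratic. This is possible because the $E^2$ coefficient of $r_0$ can cancel the cubic term of $r_1$, and its $E$ coefficient that of $r_2$. With $\phi=G_0-r_0$ one has $G_k=E^k\phi+r_k$. Therefore $G=\phi\Pi+\sum_kr_k\Pi_k+G_\perp\in\mathcal T$.

*Step 2: calibration.* In the coordinates $(E,h,Q^2)$,

$$D_\ell=\ell\,\partial_E+\Big(1+\frac\ell E\Big)Q^2\partial_{Q^2},\qquad D_h=h\,\partial_E+h\,\partial_h+\frac hE\,Q^2\partial_{Q^2}.$$

All coefficients are rational in $E$. If $K\ne0$ has order $r$, it follows that

$$K^\dagger(\Psi\Pi)=\sum_{j=0}^r\Psi^{(j)}A_j,\qquad A_r=(-1)^r\big[\ell^rp_r(\ell)+h^rq_r(h)\big]\Pi ,$$

with every $A_j$ rational in $E$ at fixed $z$. Suppose that $G_K\in\mathcal T$. Then

$$\Psi\phi=\sum_{j=0}^r\Psi^{(j)}\frac{A_j}{\Pi}-\Psi\,\frac{\delta\Pi}{\Pi}.$$

The left side does not depend on $z$. Subtracting this relation at two values of $z$ gives a homogeneous linear differential equation for $\Psi$ with rational coefficients. Since $\Psi=\Phi/E^2$, (B3) forces all its coefficients to vanish. In particular, $A_r/\Pi$ depends only on $E$, which gives the polynomial identity

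$$\ell^rp_r(\ell)+h^rq_r(h)=f(\ell+h).$$

The mixed derivative gives $f''=0$, and $f(0)=0$. Thus $\ell^rp_r=\lambda\ell$ and $h^rq_r=\lambda h$ for a constant $\lambda$. For $r\ge2$ this requires $\lambda=0$. For $r=1$, so does $p_1(\ell_0)=0$. In both cases $p_r=q_r=0$, contradicting the definition of $r$.

By Step 1, no nonzero $K\in\mathcal K$ therefore has $G_K$ orthogonal to $\mathcal G$. As $\mathcal K$ is finite dimensional, a basis $K_j$ has dual weights $g_j\in\mathcal G$ with $\int g_iG_{K_j}=\delta_{ij}$. These satisfy Eq. (9) for the calibration parameters. Any other weight $g$ loses its calibration dependence under

$$g\to g-\sum_jg_j\int gG_{K_j},$$

without any change in its response to $\phi$ and $\delta\Pi$. The term $G_K$ can thus be ignored from now on.

*Step 3: flux.* For a ratio of flux averages, $\delta\Lambda=\int\phi\zeta\,dE$, where $\zeta$ is a test function with $\int\zeta\,dE=0$. Choose a test function $\eta(E)$ whose moments of order 0, 1 and 2 vanish, and for which $\int E^3\eta=\int E\zeta$ and $\int E^4\eta=\int E^2\zeta$. The weight

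$$g=(\zeta-E^2\eta)\,\beta_0+\eta\,\beta_2$$

is orthogonal to all quadratics in $E$ and satisfies $\int g\Pi\,dz=\zeta$. Eq. (11) then gives Eq. (9).

*Step 4: structure functions.* Here $\delta\Lambda=\sum_k\int\lambda_k\,\delta\Pi_k\,dz$ with test functions $\lambda_k(z)$. A ratio is unchanged by $\delta\Pi\propto\Pi$, so $\sum_k\int\lambda_k\Pi_k\,dz=0$. Choose test functions $d_k(E)$ with $\int d_kE^jdE=\delta_{jk}$ for $j,k=0,1,2$. The weight $g=\sum_kd_k\lambda_k$ responds with

$$\delta\Lambda+\int\phi\zeta\,dE,\qquad \zeta=\int g\Pi\,dz,\qquad \int\zeta\,dE=\sum_k\int\lambda_k\Pi_k\,dz=0 .$$

Subtracting the weight of Step 3 for this $\zeta$ proves Eq. (9).

Eq. (10) follows from Eqs. (6) and (9) by the Cauchy–Schwarz inequality. The functions $g$ do not depend on $\mathcal L$, so $\psi\propto1/\mathcal L$ and $V\propto1/\mathcal L$. ∎

This removes the known-flux assumption behind the PDF constraints of Refs. [4, 5]. Consider any direction in PDF space that changes the structure functions in $\Omega$ other than by a common factor. It changes some ratio $\Lambda$. By Eq. (10), its $\Delta\chi^2$ grows linearly with luminosity, even after profiling over an unrestricted flux and over $\mathcal K$ without priors. Charm-tagged events also have the form of Eq. (1), so the theorem covers the sample that constrains strangeness, provided the tagging efficiency is known.

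The assumptions on the angle and the efficiency cannot be dropped. A rescaling of $\tau$ acts as $Q^2\partial_{Q^2}$, and an efficiency depending on $z$ multiplies $\Pi$. Both are exactly equivalent to a change of the structure functions.

## 5. Hadronic energy calibration at FASERν2

The bound $V$ allows arbitrary structure functions and may be large. A PDF fit is much more constrained, since QCD predicts the $Q^2$ dependence. The statistical cost in such a fit can be illustrated in the scaling limit without cuts. There, $d^2\sigma/dx\,dy$ equals $E$ times an arbitrary function of $x$ and $y=h/E$, so $E$ is independent of $(x,y)$ in the event sample.

Let the lepton be measured exactly, and use the variable of Bjorken, Cline and Mann [19],

$$v=\frac{\ell\tau}{2m_N}=xy .$$

Define $\rho_b=R_h(b)/R_h(b+1)$, and assume that the moments below exist. Energy conservation gives

$$\langle\ell\,\hat h^bv^n\rangle+\rho_b\langle\hat h^{b+1}v^n\rangle=R_h(b)\langle E^{b+1}\rangle\langle y^bv^n\rangle .$$

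Dividing by $\langle\hat h^bv^n\rangle=R_h(b)\langle E^b\rangle\langle y^bv^n\rangle$ yields

$$\frac{\langle\ell\,\hat h^bv^n\rangle+\rho_b\langle\hat h^{b+1}v^n\rangle}{\langle\hat h^bv^n\rangle}=\frac{\langle E^{b+1}\rangle}{\langle E^b\rangle}. \tag{12}$$

For each $b$, the cases $n=0,1$ are two linear equations for $\rho_b$ and the flux moment ratio on the right. They have a unique solution whenever $y$ and $v$ are correlated under the weight $y^b$. The moments of the response and of the flux then follow successively, with no input on the PDFs. The case $b=0$ gives the hadronic energy scale:

$$\rho_0=\frac1{\langle\xi_h\rangle}=-\frac{{\rm Cov}(\ell,v)}{{\rm Cov}(\hat h,v)}. \tag{13}$$

To obtain its error, set $Z=\ell+\rho_0\hat h$. Let $c_E$ be the relative standard deviation of the interacting neutrino energy, and $s_h$ that of $\xi_h$. At fixed $(x,y)$, $Z$ has mean $\langle E\rangle$ and variance $\langle E\rangle^2[c_E^2+(1+c_E^2)s_h^2y^2]$. Also, $\rho_0\,{\rm Cov}(\hat h,v)=\langle E\rangle\,{\rm Cov}(y,v)$. The fluctuation of the sample covariance of $Z$ and $v$ then gives, for a large number $N$ of events,

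$$\Big(\frac{\delta\rho_0}{\rho_0}\Big)^2=\frac{c_E^2\,{\rm Var}(v)+(1+c_E^2)\,s_h^2\,\langle y^2(v-\langle v\rangle)^2\rangle}{N\,{\rm Cov}(y,v)^2}. \tag{14}$$

As a benchmark, take $y$ uniform and $x$ distributed as $x^{1/2}(1-x)^3$, so that $\kappa=\langle x^2\rangle/\langle x\rangle^2=55/39$. In units of $\langle x\rangle$,

$${\rm Cov}(y,v)=\frac1{12},\qquad {\rm Var}(v)=\frac\kappa3-\frac14,\qquad \langle y^2(v-\langle v\rangle)^2\rangle=\frac\kappa5-\frac16 .$$

Eq. (14) becomes

$$N\Big(\frac{\delta\rho_0}{\rho_0}\Big)^2=31.7\,c_E^2+16.6\,(1+c_E^2)\,s_h^2 .$$

Take a broad spectrum with $c_E=1$, and the $3.8\times10^5$ $\nu_\mu$ events expected at FASERν2 [5]. The scale error is 0.96% for $s_h=0.3$ and 1.03% for $s_h=0.5$. Since $\partial\ln x/\partial\ln h=y-1$ at fixed lepton kinematics, this corresponds to an average shift in $x$ of about 0.5%.

These are statistical errors in an idealized setting. Scaling violations, the $W$ propagator and the cuts shift Eq. (13) by more than this error, and must be included in an actual fit.

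## 6. Conclusions

Charged-current DIS at the LHC contains enough information to determine the flux, the structure functions and the energy response together. Theorem 1 establishes this without parametrizing any of them, up to a normalization and an energy scale that the data cannot fix. Theorem 2 shows that, within the acceptance, neither an arbitrary flux nor a finite set of polynomial energy calibrations stops the shape uncertainties from decreasing as $\mathcal L^{-1/2}$. Both results hold to all orders in QCD, whereas previous LHC analyses assumed the flux, the cross section or a simulated response.

No new numerical PDF bands are given here, and $V$ has not been evaluated for a realistic detector. QED radiation, backgrounds and correlations between the two energy measurements also lie outside the present treatment. Including them in a joint fit, differential in all three measured variables, is the natural next step for the FPF.

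## References

[1] FASER Collaboration, Phys. Rev. Lett. 131 (2023) 031801.

[2] SND@LHC Collaboration, Phys. Rev. Lett. 131 (2023) 031802.

[3] J. L. Feng et al., J. Phys. G 50 (2023) 030501.

[4] T. Mäkelä, *Deep-inelastic scattering with collider neutrinos at the LHC and beyond*, arXiv:2412.02019.

[5] J. M. Cruz-Martinez et al., Eur. Phys. J. C 84 (2024) 369, arXiv:2309.09581.

[6] F. Kling, T. Mäkelä and S. Trojanowski, Phys. Rev. D 108 (2023) 095020.

[7] J. John, F. Kling, J. Koorn, P. Krack and J. Rojo, JHEP 11 (2025) 106, arXiv:2507.06022.

[8] FASER Collaboration, Phys. Rev. Lett. 134 (2025) 211801, arXiv:2412.03186.

[9] A. P. Furmanski et al., arXiv:2611.10465.

[10] P. Hernandez-Sainz, F. Kling, J. Koorn and J. Rojo, arXiv:2610.16836.

[11] P. S. Auchincloss et al., Z. Phys. C 48 (1990) 411; J. M. Conrad, M. H. Shaevitz and T. Bolton, Rev. Mod. Phys. 70 (1998) 1341.

[12] NuTeV Collaboration, Phys. Rev. D 74 (2006) 012008, arXiv:hep-ex/0509010.

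[13] C. Wilkinson and A. Garcia Soto, arXiv:2310.06520.

[14] MINERvA Collaboration, arXiv:2104.05769.

[15] NOMAD Collaboration, arXiv:1308.4750.

[16] T. D. Lee and C. N. Yang, Phys. Rev. 126 (1962) 2239; J. D. Bjorken and E. A. Paschos, Phys. Rev. D 1 (1970) 3151.

[17] I. Kotlarski, Pacific J. Math. 20 (1967) 69.

[18] P. J. Bickel, C. A. J. Klaassen, Y. Ritov and J. A. Wellner, *Efficient and Adaptive Estimation for Semiparametric Models*, Johns Hopkins University Press (1993).

[19] J. D. Bjorken, D. Cline and A. K. Mann, Phys. Rev. D 8 (1973) 3207.
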